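# Enumerating light minimal solutions without losing the approximation ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kurita and Wasa showed how to list all minimal solutions of weight at most $k$ of a monotone problem while listing nothing heavier than $(c+d+1)k$. Here $c$ is the approximation ratio for the optimization problem, and $d$ is the factor for the associated input-restricted problem. We improve $c+d+1$ to $\max\{c,d+\varepsilon\}$, deterministically and in the same time class. Unless P = NP, this cannot be improved to $\max\{c,d\}$ in general. We also improve their polynomial-delay factor $c+1$ to $\max\{c,2\}$, using randomization. Consequences include factor 2 for vertex cover, feedback vertex set and edge dominating set, factor $r$ for $r$-hitting set, and factor 1.39 for Steiner tree.

## 1. Introduction

### 1.1 Definitions

An instance $I$ of a *monotone problem* specifies a set $U$ of size $n$, positive rational weights $w$, and a family of *feasible* subsets of $U$. The family is closed under supersets, and feasibility can be tested in polynomial time. A **solution** always means an inclusion-minimal feasible set. For a feasible set $A$, let $\mu(A)\subseteq A$ be the solution obtained by greedy deletion.

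An **$\alpha$-enumerator** receives $I$ and a threshold $k\ge0$ and outputs distinct solutions. It must output every solution of weight at most $k$ and none of weight greater than $\alpha k$. The cases where $k=0$, $\emptyset$ is feasible, or $U$ is infeasible are trivial, and we exclude them in proofs.

We use three standard time bounds.

- *Output-polynomial:* the total time is polynomial in the input size and the number of outputs.
- *Incremental polynomial:* the time until the $i$-th output, or until termination if that comes first, is polynomial in the input size and $i$.
- *Polynomial delay:* the time before the first output, between outputs, and after the last output is polynomial in the input size.

Fix rational constants $c,d\ge1$. We use two subroutines, both deterministic.

**Repairs.** Let $X$ be a solution and $x\in X$. A *repair* of $(X,x)$ is a minimal set $R\subseteq U\setminus X$ such that $(X-x)\cup R$ is feasible. A **$d$-repair algorithm** receives $(I,X,x)$ and a budget $b$. It lists distinct repairs, including all of weight at most $b$ and none of weight greater than $db$. This is the weighted input-restricted problem of [1]. A problem is **CKS**, after Cohen, Kimelfeld and Sagiv [2], if all repairs can be listed in time polynomial in $|I|$.

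**Approximation.** A **$c$-approximation algorithm** receives $I$ and a set $H$ such that $U\setminus H$ is feasible. In polynomial time it returns a solution $\mathrm{APX}(H)$ disjoint from $H$, of weight at most $c$ times the minimum among such solutions.

Every ordinary $c$-approximation algorithm for arbitrary positive weights provides this subroutine. Give each element of $H$ the weight $c\,w(U)+1$, run the algorithm, and apply $\mu$.

### 1.2 Previous results

Kobayashi, Kurita and Wasa [1, Theorems 4 and 5] proved the following, given a *seed* solution of weight at most $ck$.

- An output-polynomial or incremental polynomial $d$-repair algorithm yields a $(c+d+1)$-enumerator in the same time class.
- A CKS problem has a polynomial-delay $(c+1)$-enumerator.

In their applications the seed comes from a $c$-approximation algorithm. They also gave polynomial-delay enumerators with factor 5 for edge dominating set and 2.39 for Steiner tree. The latter factor also follows from Kimelfeld and Sagiv [3]. Later work treats connected edge dominating sets [4]. To our knowledge, neither the general bounds nor the factors quoted below have been improved.

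### 1.3 New results

**Theorem 1.** *Fix $\varepsilon>0$. A monotone problem with a $c$-approximation algorithm and an incremental polynomial $d$-repair algorithm has a deterministic incremental polynomial enumerator with factor*
$$\max\{c,\ d+\varepsilon\}.$$
*The same holds with "output-polynomial" in both the hypothesis and the conclusion.*

Thus, when $d<c$, enumeration has exactly the ratio of the approximation algorithm.

**Theorem 2.** *A CKS problem with a $c$-approximation algorithm has a randomized polynomial-delay $\max\{c,2\}$-enumerator. The delay bound, the weight bound and the absence of repetitions always hold. With probability at least $1-2^{-n}$, all solutions of weight at most $k$ are output.*

These theorems call the approximation algorithm repeatedly, whereas [1] needs only a seed. We also improve the main theorem of [1] under its own hypotheses.

**Theorem 3.** *A seed of weight at most $ck$ and an output-polynomial or incremental polynomial $d$-repair algorithm yield a deterministic $(c+d)$-enumerator in the same time class.*

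Theorems 1 and 3 are tight in the following senses.

**Theorem 4.**

*(a) An incremental polynomial $\alpha$-enumerator yields a polynomial-time $\alpha$-approximation of the optimum.*

*(b) For every rational $d\ge1$ there is a problem with a 1-approximation algorithm and a polynomial-delay $d$-repair algorithm that, unless P = NP, has no output-polynomial $\alpha$-enumerator with $\alpha<d$ or with $\alpha=1$.*

*(c) No deterministic output-polynomial algorithm that uses only a seed, a feasibility oracle and a $d$-repair oracle achieves a factor smaller than $c+d$.*

Theorems 1 and 4(a) give an equivalence. Suppose a problem allows arbitrary weights and has an incremental polynomial 1-repair algorithm. Then, for every $c>1$, it has an incremental polynomial $c$-enumerator **if and only if** it has a polynomial-time $c$-approximation.

The table lists applications. "Inc." means incremental polynomial time, and "delay" means polynomial delay. Entries are deterministic unless marked "rand."

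| Problem | Previous [1] | This paper |
|---|---|---|
| Vertex cover | 3, delay | **2**, delay |
| Star forest edge deletion | 4, delay | **3**, delay |
| Threshold or pseudo-split vertex deletion | 5, delay | **4**, delay |
| Cluster vertex deletion | 3, delay | **2**, inc. or rand. delay |
| Split vertex deletion | $3+\varepsilon$, delay | $\mathbf{2+\varepsilon}$, inc. or rand. delay |
| $r$-hitting set, fixed $r$ | $(r+4)(r-1)/2$, inc. | $\mathbf r$, inc. |
| Cograph, bicluster, trivially perfect or star forest vertex deletion | 6, inc. | **4**, inc. |
| Feedback vertex set | 4, inc. | **2**, inc. |
| Edge dominating set | 5, delay | **2**, inc. |
| Steiner tree | 2.39, delay | **1.39**, inc.; **2**, rand. delay |

By Theorem 4(a) and [5], the factors for vertex cover, feedback vertex set and $r$-hitting set are optimal under the Unique Games Conjecture. A recent preprint [6] states NP-hardness below factor 2 for vertex cover. For $r$-hitting set with $r\ge4$, Mary [7] rules out polynomial delay under the Strong Exponential Time Hypothesis, even without a weight bound.

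### 1.4 The idea

Let $Y$ be a solution of weight at most $k$ that has not yet been found. If some known solution lies almost inside $Y$, local exchanges reach $Y$ at almost no extra weight. Otherwise, every known solution has substantial weight outside $Y$. We can then find, among polynomially many candidates, a set $H$ that meets every known solution and avoids $Y$. The solution $\mathrm{APX}(H)$ is new and has weight at most $ck$.

The exchange step comes from [8, 2, 1]. Forbidding a transversal of the known solutions is a classical idea from monotone dualization; see [9]. Our candidates are built with the expander-walk estimates of [10]. The randomized algorithm is related in spirit to monotone local search [11] and to the branching process in [12].

## 2. Exchanges

For a repair $R$ of $(X,x)$, call $\mu((X-x)\cup R)$ a *neighbor* of $X$. The next lemma is from [1].

**Lemma 5.** *Let $X$ be a solution and $x\in X$.*

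*(a) Distinct repairs of $(X,x)$ give distinct neighbors.*

*(b) If $Y$ is a solution with $x\notin Y$, then $(X,x)$ has a repair $R\subseteq Y\setminus X$. The corresponding neighbor $Z$ satisfies $Z\setminus Y\subseteq (X\setminus Y)-x$.*

*Proof.* (a) Let $Z=\mu((X-x)\cup R)$. Then $Z\setminus X\subseteq R$, and $(X-x)\cup(Z\setminus X)$ is feasible because it contains $Z$. By minimality, $R=Z\setminus X$.

(b) The set $(X-x)\cup(Y\setminus X)$ contains $Y$, so $Y\setminus X$ contains a repair. The corresponding neighbor is contained in $(X-x)\cup Y$. ∎

Fix $k$ and a slack parameter $s>0$. For a solution $X$, put
$$b(X)=\min\{k,\ k+s-w(X)\}.$$
To **expand** $X$, run the $d$-repair algorithm on $(X,x)$ with budget $b(X)$, for each $x\in X$, and produce the corresponding neighbors. If $b(X)\le0$, do nothing.

**Lemma 6.**

*(a) Every solution produced by an expansion has weight at most $dk+s$.*

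*(b) Let $Y\ne X$ be a solution with $w(Y)\le k$ and $w(X\setminus Y)\le s$. Expanding $X$ produces a solution $Z$ with $w(Z\setminus Y)<w(X\setminus Y)$.*

*Proof.* (a) The weight is at most
$$w(X)+d\,b(X)=\bigl(w(X)+b(X)\bigr)+(d-1)b(X)\le k+s+(d-1)k.$$

(b) Distinct solutions are incomparable, so $X\setminus Y$ and $Y\setminus X$ are nonempty. We have $w(Y\setminus X)\le k$ and
$$w(Y\setminus X)=w(Y)+w(X\setminus Y)-w(X)\le k+s-w(X).$$
Hence $0<w(Y\setminus X)\le b(X)$. For any $x\in X\setminus Y$, the repair in Lemma 5(b) is therefore within the budget and is listed. ∎

## 3. Separating families

**Lemma 7.** *Fix a rational $\varepsilon\in(0,1]$. Given $U,w,k$ and an integer $N\ge1$, one can deterministically construct a family $\mathcal H_N$ of subsets of $U$ with the following property. Whenever $Y,S_1,\dots,S_N\subseteq U$ satisfy*
$$w(Y)\le k\quad\text{and}\quad w(S_i\setminus Y)\ge\varepsilon k\ \text{ for all }i,$$
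*some $H\in\mathcal H_N$ is disjoint from $Y$ and meets every $S_i$. The construction takes time $N^{O(\varepsilon^{-1}\log(2/\varepsilon))}$ times a polynomial in the size of $(U,w,k)$.*

*Proof.* **Step 1: one sample.** Choose a prime $p$ with $8n\le p\le16n$, and identify $U$ with a subset of $\mathbb Z_p$. Put
$$v(u)=\min\{w(u)/k,\ \varepsilon\},\qquad \pi(u)=\frac{\lceil p\,v(u)/8\rceil}{p}.$$
Extend $v$ and $\pi$ additively to sets. For $\omega=(a,b)\in\Omega:=\mathbb Z_p^2$, let
$$H_\omega=\{u\in U:\ ((au+b)\bmod p)<p\,\pi(u)\}.$$
For uniform $\omega$, the events $u\in H_\omega$ are pairwise independent and have probabilities $\pi(u)$.

Fix $Y,S_1,\dots,S_N$ as in the statement. We have $v(Y)\le1$. Also $v(S_i\setminus Y)\ge\varepsilon$, since either some element of $S_i\setminus Y$ has $v(u)=\varepsilon$ or none of its weights is truncated.

Choose a minimal $T_i\subseteq S_i\setminus Y$ with $v(T_i)\ge\varepsilon$. Then $v(T_i)\le2\varepsilon\le2$, so
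$$\pi(T_i)\ge\varepsilon/8,\qquad \pi(Y\cup T_i)\le 3/8+n/p\le1/2.$$
For $u\in T_i$, pairwise independence and a union bound give
$$\Pr[H_\omega\cap(Y\cup T_i)=\{u\}]\ \ge\ \pi(u)\bigl(1-\pi(Y\cup T_i)\bigr)\ \ge\ \pi(u)/2.$$
These events are disjoint. Thus $H_\omega$ avoids $Y$ and meets $S_i$ with probability at least $\varepsilon/16$.

Define
$$B=\{\omega:H_\omega\cap Y=\emptyset\},\qquad B_i=\{\omega\in B:H_\omega\cap S_i=\emptyset\},$$
and let $\beta$ and $\beta_i$ be their densities in $\Omega$. With $\lambda=\varepsilon/64$, we have shown
$$\beta\ge1/2,\qquad \beta_i\le\beta-4\lambda.\tag{1}$$

**Step 2: walks.** The Margulis–Gabber–Galil graph is an explicit 8-regular undirected multigraph on $\mathbb Z_p^2$. Its nontrivial adjacency eigenvalues have absolute value at most $5\sqrt2<8$; see [13, Section 8]. Take a power of this graph whose transition matrix $M$ satisfies $\|M-J\|\le\lambda$, where every entry of $J$ is $1/|\Omega|$. A power of degree $D=(2/\varepsilon)^{O(1)}$ suffices.

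We recall the estimates of [10], with proof. Let $C\subseteq\Omega$ have density $\gamma>0$. Let $P$ be the coordinate projection onto $C$, and put $z=\mathbf 1_C/\sqrt{|C|}$. An $\ell$-step random walk with a uniform starting point stays entirely in $C$ with probability
$$\gamma\, z^{\mathsf T}(PMP)^\ell z.$$
Since $PJP=\gamma zz^{\mathsf T}$, we have
$$\|PMP\|\le\gamma+\lambda,\qquad z^{\mathsf T}PMPz\ge\gamma-\lambda.$$
For even $\ell$, the spectral theorem and convexity of $t\mapsto t^\ell$ give $z^{\mathsf T}(PMP)^\ell z\ge(z^{\mathsf T}PMPz)^\ell$. Together with (1), this yields
$$\Pr[\text{stay in }B]\ge\beta(\beta-\lambda)^\ell,\qquad \Pr[\text{stay in }B_i]\le\beta(\beta-3\lambda)^\ell.\tag{2}$$
The second bound is trivial if $B_i$ is empty.

**Step 3: the family.** Choose an even $\ell>(\ln N)/(2\lambda)$ with $\ell=O(\varepsilon^{-1}\log (2N))$. Let $\mathcal H_N$ consist of the sets
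$$H_{\omega_0}\cup\dots\cup H_{\omega_\ell}$$
over all walks $\omega_0,\dots,\omega_\ell$. The family does not depend on $Y$ or the $S_i$. There are $p^2D^\ell$ walks, which gives the time bound.

Finally,
$$N\left(\frac{\beta-3\lambda}{\beta-\lambda}\right)^\ell\le N(1-2\lambda)^\ell<1.$$
By (2) and a union bound, some walk stays in $B$ but does not stay in any $B_i$. The corresponding set avoids $Y$ and meets every $S_i$. ∎

## 4. The deterministic enumerators

**Proof of Theorem 1.** By decreasing $\varepsilon$, we may assume that it is rational and at most 1. Set $s=\varepsilon k$.

Compute $\mathrm{APX}(\emptyset)$. If its weight exceeds $ck$, no solution has weight at most $k$, and we stop. Otherwise, output it and put it in a list $\mathcal L$. The algorithm then works in rounds, each with two steps.

1. Expand every $X\in\mathcal L$.
2. For every $H\in\mathcal H_{|\mathcal L|}$ with $U\setminus H$ feasible, compute $\mathrm{APX}(H)$, and produce it if its weight is at most $ck$.

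As soon as a solution outside $\mathcal L$ is produced, output it, add it to $\mathcal L$, and start a new round. If a round finishes without producing a new solution, stop.

*Weight.* By Lemma 6(a), step 1 produces only solutions of weight at most $(d+\varepsilon)k$. Step 2 produces only solutions of weight at most $ck$.

*Completeness.* Suppose the algorithm stops and some solution $Y\notin\mathcal L$ has $w(Y)\le k$. Choose $X\in\mathcal L$ minimizing $w(X\setminus Y)$.

If $w(X\setminus Y)\le\varepsilon k$, then by Lemma 6(b), step 1 of the last round produced a solution $Z$ with $w(Z\setminus Y)<w(X\setminus Y)$. By the choice of $X$, we have $Z\notin\mathcal L$. This is a contradiction.

Otherwise, every $S\in\mathcal L$ has $w(S\setminus Y)>\varepsilon k$. By Lemma 7, some $H\in\mathcal H_{|\mathcal L|}$ avoids $Y$ and meets every member of $\mathcal L$. Then $U\setminus H$ is feasible, and $\mathrm{APX}(H)$ has weight at most $c\,w(Y)\le ck$. It avoids $H$, so it is not in $\mathcal L$. This is again a contradiction.

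*Time.* Consider a round with $|\mathcal L|=N$. Step 2 takes time polynomial in the input size and $N$. Step 1 makes at most $nN$ repair calls. By Lemma 5(a), each call ends or yields a new solution within its first $N+1$ outputs. If the repair algorithm is incremental polynomial, the round therefore takes time polynomial in the input size and $N$.

If the repair algorithm is only output-polynomial, let each call finish, and output and store all of its new neighbors before starting the next round. Let $N^*$ be the final size of $\mathcal L$. By Lemma 5(a), each call has at most $N^*$ outputs. There are at most $N^*$ rounds, so the total time is polynomial in the input size and $N^*$. ∎

**Proof of Theorem 3.** Output the seed $S$, start with $\mathcal L=\{S\}$, set $s=w(S)$, and omit step 2. All outputs have weight at most $dk+s\le(c+d)k$. Since $w(S\setminus Y)\le s$ for every $Y$, the first case of the completeness argument always applies. The time analysis is unchanged. ∎

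## 5. Polynomial delay

### 5.1 Searching among neighbors

**Lemma 8.** *In a CKS problem, let $\mathcal C$ be a family of solutions with a polynomial-time membership test, and let $S\in\mathcal C$ be given. With polynomial delay, one can list distinct members of $\mathcal C$, including every solution $Y$ for which all solutions contained in $S\cup Y$ belong to $\mathcal C$.*

*Proof.* Perform breadth-first search from $S$ along the neighbor relation, restricted to $\mathcal C$. Store discovered solutions in a trie, and output each one when it leaves the queue. All neighbors of a solution can be computed in polynomial time, so the delay is polynomial. Repeated use of Lemma 5(b) gives a path from $S$ to $Y$ whose members are all contained in $S\cup Y$. ∎

For the most basic problems, this already gives a deterministic algorithm with no loss.

**Proposition 9.** *Fix $r$. Suppose the feasible sets of a CKS problem are the hitting sets of a polynomial-time constructible hypergraph whose edges have size at most $r$. Then the problem has a deterministic polynomial-delay $r$-enumerator.*

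*Proof.* Following Bar-Yehuda and Even [14], process the edges $e$ in turn. Raise a variable $y_e$ from zero as far as the constraints $\sum_{f\ni u}y_f\le w(u)$ allow. The set $T$ of elements whose constraint is tight is a hitting set.

Every hitting set $Y$ satisfies $\sum_e y_e\le w(Y)$ and $|e\setminus Y|\le r-1$ for every edge $e$. Hence
$$w(T\setminus Y)=\sum_e y_e\,|e\cap(T\setminus Y)|\le(r-1)\,w(Y).$$
Thus $S=\mu(T)$ satisfies $w(S\cup Y)\le r\,w(Y)$ for every solution $Y$. If $w(S)>rk$, output nothing. Otherwise, apply Lemma 8 with $\mathcal C$ the family of solutions of weight at most $rk$. ∎

### 5.2 The randomized algorithm

We prove a more general form of Theorem 2.

**Proposition 10.** *Let $\sigma\ge2$. Suppose a problem has a $c$-approximation algorithm and polynomial-delay algorithms for the following tasks.*

- *(P1) Given a feasible set $A$, list all solutions contained in $A$.*
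- *(P2) Given a solution of weight at most $k$, act as a $\sigma$-enumerator with threshold $k$.*

*Then it has a randomized polynomial-delay $\max\{c,\sigma\}$-enumerator, with the guarantees stated in Theorem 2.*

For a CKS problem, Lemma 8 gives (P1): take $S=\mu(A)$ and let $\mathcal C$ be the solutions contained in $A$. It also gives (P2) with $\sigma=2$: let $\mathcal C$ be the solutions of weight at most $2k$. So Proposition 10 implies Theorem 2.

Finding the solution required by (P2) may be NP-hard. We pay for that search by continually finding new solutions of weight at most $\max\{c,2\}k$. We need two standard facts about branching processes.

**Lemma 11.** *Consider a Galton–Watson process that starts with one individual, and in which each individual has at most two children, with mean $m$. Let $G_j$ be the size of generation $j$, and let $h\ge1$ be an integer.*

*(a) If $m\ge1$, then $\Pr[G_h>0]\ge1/(h+1)$.*

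*(b) If $m\le1$, then $\Pr[G_j\ge t(h+1)]\le2^{1-t}$ for all $j\le h$ and $t>0$.*

*Proof.* Let $f$ be the generating function of the number of children, and let $p_2\le m/2$ be the probability of two children. Then $f(1+a)=1+ma+p_2a^2$.

(a) Put $q_j=\Pr[G_j>0]$. Then $q_0=1$ and
$$q_{j+1}=1-f(1-q_j)=mq_j-p_2q_j^2\ge m(q_j-q_j^2/2)\ge q_j-q_j^2/2.$$
The function $q-q^2/2$ is increasing on $[0,1]$, and its value at $1/(j+1)$ is at least $1/(j+2)$. Induction gives $q_j\ge1/(j+1)$.

(b) Put $a_0=1/(h+1)$ and define $a_j$ by $1+a_j=\mathbb E[(1+a_0)^{G_j}]$. Then
$$a_{j+1}=f(1+a_j)-1\le a_j+a_j^2/2.$$
Induction gives $a_j\le1/(h+1-j)\le1$ for $j\le h$. Since $(1+a_0)^{h+1}\ge2$, Markov's inequality gives the claim. ∎

**Proof of Proposition 10.** Let $V=\{u\in U:w(u)\le k\}$, and set
$$h=2n^3,\qquad t=n+3+\lceil2\log_2(h+1)\rceil,\qquad Q=2t(h+1)^2.$$

*A random tree.* The root has label $V$. Each node at depth less than $h$ has two children with probability $1/(2n-1)$, and one child otherwise. Each child draws at most one element of $V$, drawing $u$ with probability $w(u)/(2nk)$. These probabilities sum to at most $1/2$. The child's label is its parent's label with the drawn element, if any, removed. All choices are independent.

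For a fixed $Z\subseteq V$, the nodes whose labels contain $Z$ form a Galton–Watson tree with mean
$$m_Z=\frac{2n}{2n-1}\left(1-\frac{w(Z)}{2nk}\right).$$
In particular, $m_Z\ge1$ exactly when $w(Z)\le k$.

*One trial.* Traverse the tree depth first, generating it as needed. At a node with label $A$, do the following.

1. If $A$ is infeasible, or $\mathrm{APX}(U\setminus A)$ has weight greater than $ck$, prune the node and its subtree.
2. Otherwise, *record* $\mathrm{APX}(U\setminus A)$. If the node has depth $h$ and $w(A)\le2k$, also run (P1) on $A$ and record each solution it lists.

The trial *succeeds* and stops as soon as it records a solution of weight at most $k$. It *aborts* as soon as it has recorded some solution more than $Q$ times.

*The algorithm.* Run up to $4n(h+1)$ independent trials. At the first success, end the trials, run (P2), and record its outputs. The algorithm outputs the distinct recorded solutions, on the schedule given below. All have weight at most $\max\{c,\sigma\}k$. If a trial succeeds, the output includes every solution of weight at most $k$.

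*Success probability.* If no solution has weight at most $k$, there is nothing to prove. Otherwise, fix such a solution $Y$, so that $Y\subseteq V$. By Lemma 11(a), with probability at least $1/(h+1)$ some label at depth $h$ contains $Y$.

Condition on the shape of the tree and on which nodes draw an element of $Y$. This determines which labels contain $Y$. Suppose there is such a label at depth $h$, and let $A$ be the leftmost one. The $h$ draws on its path remain independent. Each of them equals any given $u\in V\setminus Y$ with $w(u)\ge k/n$ with probability at least $1/(2n^2)$. The probability that some such $u$ remains in $A$ is therefore at most
$$ne^{-h/(2n^2)}=ne^{-n}<1/2.$$
If none remains, then $w(A)\le w(Y)+k\le2k$.

Thus, with probability at least $1/(2(h+1))$, some label $A$ at depth $h$ satisfies $Y\subseteq A$ and $w(A)\le2k$. No node on its path can be pruned, because all their labels contain $Y$. In this event the trial succeeds unless it aborts.

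An abort can be caused only by a solution $Z\subseteq V$ with $w(Z)>k$. A node records $Z$ at most twice, and only if its label contains $Z$. So an abort requires some level with at least $t(h+1)$ labels containing $Z$. By Lemma 11(b) and a union bound over sets and levels, this has probability at most
$$2^n(h+1)\,2^{1-t}\le\frac1{4(h+1)}.$$
Each trial therefore succeeds with probability at least $1/(4(h+1))$. All trials fail with probability at most $e^{-n}$.

The trees involve at most $2^{\mathrm{poly}(n)}$ random choices. Implementing each with polynomially many fair bits changes the failure probability by less than $2^{-n}-e^{-n}$.

*Delay.* Every visited node that is not pruned records a solution. Within a trial, the traversal visits only $O(h)$ pruned nodes in succession. There are polynomially many trials, and (P1) and (P2) have polynomial delay. Hence the time until the next record, or until termination, is always polynomial. Counters and duplicate tests are implemented with tries.

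Each solution is recorded at most $4n(h+1)(Q+1)+1$ times in total. So there is a polynomial $\tau$ in the input size such that, for every $i$, by time $i\tau$ the algorithm has found $i$ distinct solutions or has finished. Keep new solutions in a queue, release one every $\tau$ steps, and empty the queue at the end. This standard buffering step (see [15]) gives polynomial delay on every run. ∎

## 6. Applications

**Vertex cover and other CKS problems.** The problems in the first five rows of the table are CKS [1, Proposition 6 and Lemma 13]. Proposition 9 applies to the following:

- Vertex cover, with $r=2$.
- Star forest edge deletion, with $r=3$. One must hit all triangles and all three-edge paths.
- Threshold and pseudo-split vertex deletion, with $r=4$. The forbidden induced subgraphs are $2K_2,C_4,P_4$ and $2K_2,C_4$, respectively.

Weighted cluster vertex deletion has a 2-approximation [16], and weighted split vertex deletion has a deterministic $(2+\varepsilon)$-approximation [17]. Theorems 1 and 2 preserve these ratios.

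**$r$-hitting set.** We use induction on $r$. The case $r=1$ is trivial. For $r\ge2$, the repairs of $(X,x)$ are the minimal hitting sets of
$$\{e-x:\ e\cap X=\{x\}\}.$$
These edges have size at most $r-1$, so induction supplies an incremental polynomial repair algorithm with $d=r-1$. Take $c=r$ from [14] and $\varepsilon=1$. Theorem 1 gives factor $r$.

Cographs, bicluster graphs, trivially perfect graphs and star forests are defined by forbidden induced subgraphs on at most four vertices. Their vertex deletion problems therefore get factor 4.

**Feedback vertex set.** The repairs are the minimal feedback vertex sets of $G-(X-x)$ that avoid $x$. This graph has treewidth at most two, and [1, Lemma 7] lists exactly those within the budget, with polynomial delay. Thus $d=1$. With $c=2$ from [18], Theorem 1 gives factor 2.

**Steiner tree.** Delete $x$ from the graph and contract the two components of the tree $X-x$, one of which may be a single terminal. The repairs are the simple paths between the two resulting vertices. Yen's algorithm [19] lists them by nondecreasing weight with polynomial delay, so $d=1$. The derandomized algorithm of Byrka et al. [20] gives $c=1.39$. Theorem 1 gives factor 1.39.

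For polynomial delay, (P1) is the enumeration of minimal Steiner trees in a subgraph, which has polynomial delay [21]. The Steiner algorithm of [1] has polynomial delay and factor $c'+1$ from any seed of weight at most $c'k$. Taking $c'=1$ gives (P2) with $\sigma=2$. Proposition 10 then gives factor 2.

**Edge dominating set.** Here $c=2$ by [22]. By Theorem 1, it suffices to give an incremental polynomial $3/2$-repair algorithm.

First consider an auxiliary problem. Given a graph and a vertex set $W$, an edge set is feasible if it *covers* $W$, meaning that it touches every vertex of $W$. Attach a zero-weight pendant edge to each vertex outside $W$. This reduces optimization to minimum-weight edge cover, which is solvable in polynomial time [23, Chapter 27]. Repairs have at most two edges. Theorem 1 with $c=d=1$ therefore gives an incremental polynomial $3/2$-enumerator for minimal covers.

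Now let $X$ be a minimal edge dominating set of a simple graph $G$. Let $x\in X$, put $X'=X-x$, and let $b$ be the budget. Every edge not dominated by $X'$ meets an endpoint of $x$. Hence a repair touching both endpoints of $x$ has at most two edges. We list those within the budget by brute force.

For the remaining repairs, consider each edge $e\ne x$ that shares an endpoint $u$ with $x$. Let $u'$ be the other endpoint of $x$, and put
$$E_e=\{e\}\setminus X',\qquad W_e=\{z:\ u'z\text{ is an edge not dominated by }X'\cup\{e\}\}.$$
For an edge set $C$ of $G-u'$,
$$X'\cup\{e\}\cup C\text{ is feasible}\iff C\text{ covers }W_e.\tag{3}$$

If $w(E_e)\le b$, run the cover enumerator for $W_e$ in $G-u'$ with threshold $b-w(E_e)$. For each output $C$, return $C$ if $X'\cup C$ is feasible, and return $C\cup E_e$ otherwise.

No edge of $X'\cup\{e\}$ touches $W_e$, so a minimal cover $C$ is disjoint from that set. By (3), every edge of $C$ is necessary. The returned set is therefore a repair, and distinct covers give distinct repairs for fixed $e$. Its weight is at most
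$$w(E_e)+\tfrac32\bigl(b-w(E_e)\bigr)\le\tfrac32 b.$$

Conversely, let $R$ be a repair of weight at most $b$ that touches at most one endpoint of $x$. If it touches one, choose $e\in R$ at that endpoint. If it touches neither, choose $e\in X'$ dominating $x$. In both cases $R$ does not touch $u'$. By (3) and the minimality of $R$, the set $R\setminus\{e\}$ is a minimal cover of $W_e$. Its weight is at most $b-w(E_e)$, so $R$ is returned.

Each repair appears at most once for each $e$. Suppressing duplicates therefore preserves incremental polynomial time.

## 7. Proof of Theorem 4

**(a)** Let $1/\delta$ be a common denominator of the weights. The enumerator outputs nothing at threshold 0 and something at threshold $w(U)$. In polynomial time we can run it until its first output or until termination. Binary search finds a multiple $k$ of $\delta$ at which it outputs something, while at $k-\delta$ it outputs nothing. The optimum is then at least $k$, and the first output at $k$ has weight at most $\alpha k$.

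**(b)** An instance is a CNF formula with $m\ge5$ variables. The ground set consists of its $2m$ literals, each of weight 1, and a padding set $P$. If $d=1$, then $P$ is empty. Otherwise, $P$ consists of one element of weight $(d-1)(m-2)$.

A *pair* consists of a variable and its negation. An *assignment* consists of exactly one literal from each pair. A set is feasible if it contains at least one of the following:

1. two pairs;
2. a satisfying assignment;
3. the set $P$, a pair, and an assignment (the last two may overlap).

This property is monotone. A set with at most one pair contains at most two assignments, so feasibility is decidable in polynomial time.

The solutions are the $\binom m2$ unions of two pairs, the satisfying assignments, and some sets of the third type. Each solution of the third type consists of $P$ and $m+1$ literals, and so has weight $dm-2d+3$.

*Exact optimization.* Let $U\setminus H$ be feasible. If it contains two pairs, their union is optimal. Otherwise, test its at most two assignments. A satisfying one is optimal. If none is satisfying, then $U\setminus H$ is itself the only solution avoiding $H$.

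*Repairs.* Any $m+2$ literals include two pairs. So if $X$ has at least $m$ literals, every repair has at most four elements, and brute force suffices.

Otherwise, $X$ is a union of two pairs. The repairs are the other pairs and, for each assignment $A$ of the other $m-2$ variables, one of $A$ and $A\cup P$. A feasibility test determines which. List the pairs if $b\ge2$. List all the other repairs if $b\ge m-2$; their weights lie between $m-2$ and $d(m-2)$. This is a polynomial-delay $d$-repair algorithm.

*Hardness.* Take $k=m$. If $\alpha<d$ or $\alpha=1$, then $dm-2d+3>\alpha m$ for all large $m$. On an unsatisfiable formula, an output-polynomial $\alpha$-enumerator outputs only $\binom m2$ sets, and so stops within a fixed polynomial time bound. On a satisfiable formula, it either outputs a satisfying assignment or exceeds that bound. Running it for that long decides satisfiability.

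**(c)** In the oracle model, the repair oracle returns repairs one at a time, and each answer costs at least one step. Let $\alpha<c+d$. Choose a large integer $k$ such that $ck$ and $dk$ are integers and
$$L:=(c+d)k-1>\alpha k.$$
Let $U$ be the disjoint union of $S$ and $V$, where $|S|=ck$ and $|V|=2L$. Use unit weights and the seed $S$.

In the instance $I_0$, a set is feasible if it contains $S$ or has size at least $L$. For a $k$-subset $Y\subseteq V$, the instance $I_Y$ additionally makes every superset of $Y$ feasible. Then $Y$ is a solution of $I_Y$.

In $I_0$, the repairs of $(S,x)$ are the $dk$-subsets of $V$. In $I_Y$, they are $Y$ and the $dk$-subsets of $V$ not containing $Y$. In both instances, a valid oracle may list nothing when $b<k$, and all repairs in any order when $b\ge k$. For a solution $X$ of size $L$, the repairs are the singletons outside $X$.

Run the algorithm on $I_0$ with such an oracle. It can output only $S$, so it stops after polynomially many steps. Consider all sets of size at most $L$ that were passed to or returned by an oracle. Each contains at most
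$$\binom Lk\le2^{-k}\binom{2L}{k}$$
of the $k$-subsets of $V$. For large $k$, some $k$-subset $Y\subseteq V$ lies in none of these sets.

Every answer the algorithm received is then also valid for $I_Y$, with $Y$ placed after the repairs that were actually requested. The algorithm has the same run on $I_Y$ and fails to output $Y$. ∎

## 8. Limitations

Like the algorithms of [1], ours store the solutions they find and may use exponential space. The exponent in Theorem 1 grows as $\varepsilon$ decreases. The factors 2 for edge dominating set and 1.39 for Steiner tree are proved in incremental polynomial time only. We leave open whether they can be achieved with polynomial delay, and whether Theorem 2 can be derandomized.
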